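\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsg}{\underline{\varepsilon}(g)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{SPONTANEOUS COLLUSION\\ WITHOUT SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study two independent $\eps$-greedy Q-learners in a Prisoner's Dilemma with return to cooperation $g$. Banchio and Mantegazza showed that a symmetric fluid approximation has a cooperative rest point when $\eps$ is below a threshold $\epsg$. We treat the stochastic algorithms themselves, from every initial condition and in the long run, as the learning rate vanishes. The symmetric rest point is always unstable. Above the threshold the algorithms defect. Below it, patient algorithms collude at an \emph{asymmetric} state, which we find in closed form. This holds under an explicit inequality that covers every $\eps<\epsg$ if $g\le 8/5$, and every $g$ if $\eps\le 1-1/\sqrt2$. Neither patience nor a restriction on the parameters can be dropped.

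\medskip
\noindent\textbf{Keywords:} Q-learning, Collusion, Stochastic Stability, Symmetry Breaking\\
\noindent\textbf{JEL Classification Codes:} C73, D83, L40
\end{abstract}

\section{Introduction}

Two Q-learning algorithms with no memory of past play can end up cooperating in a Prisoner's Dilemma. Banchio and Mantegazza (2022), henceforth BM, trace this to a mechanism that they call spontaneous coupling. Their central result on Q-learning (their Proposition 1) concerns a deterministic approximation in which both players start with the same estimates. It states that a cooperative rest point exists when the exploration rate is below
\[
\epsg=1-\sqrt{(2-g)/g},
\]
and that play converges to defection above this level.

That result does not say what the algorithms eventually do. The first unilateral experiment destroys the symmetry of the estimates. The approximation is justified only away from ties between estimates, whereas the cooperative rest point is a tie for both players. Finally, defection remains a stable rest point below the threshold, so the prediction depends on the initial condition.

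We remove all three limitations. We let the number of periods go to infinity first and the learning rate go to zero second, and we allow any initial estimates. Above $\epsg$ the algorithms defect, whatever the discount factor (Theorem~\ref{thm:defect}). Below $\epsg$, and under an explicit inequality, patient algorithms collude, even if they start at the defection rest point (Theorem~\ref{thm:collude}). They do not collude at the rest point of BM, which is unstable. Instead, one algorithm settles on a high estimate and the other on a lower one.

The threshold of BM is therefore exact for patient algorithms whenever $g\le8/5$. One might expect it to be exact in general, and we disprove this in two ways. For every fixed discount factor, defection prevails slightly below the threshold (Theorem~\ref{thm:defect}). For every $g>7/4$, this remains true in the patient limit (Theorem~\ref{thm:window}).

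\subsection{Intuition}

When a player's two estimates are tied, their common value acts as an aspiration level. Suppose Alice's level is slightly above Bob's. She is disappointed more often, so she defects more and earns more, which raises her level further. Symmetric collusion thus breaks down.

Two barriers stop the drift. If the higher level falls below a critical value, both players are satisfied with mutual cooperation, and a long cooperative spell lifts both levels. If the lower level falls too far, its owner defects for a long spell, which drags down the opponent's level. Collusion comes to rest where the two barriers meet. A bounded amount of luck brings the algorithms there, while the amount needed to leave grows without bound as they become patient.

\subsection{Literature Review}

Collusion by Q-learners was documented in simulations by Calvano et al.\ (2020) and Asker, Fershtman, and Pakes (2022). The closest work to ours is BM, from whom we take the model, the threshold, and the use of Filippov (1988) solutions. Away from the symmetric subspace, BM give numerical evidence of chaos and note that the sliding motion is not unique (see Dieci and Lopez, 2011). Compte (2023) simulates transitions between high and low estimates, and Conjeaud (2023) lets the players choose their exploration rates.

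Dolgopolov (2024) and Xu and Zhao (2026) analyze the stochastic algorithm in the opposite limit, where the learning rate is fixed and exploration vanishes. There, memoryless $\eps$-greedy learners always select defection. Bertrand et al.\ (2023) and Liu, Xu, and Zhao (2026) prove collusion results for algorithms with memory. Fujimoto and Kaneko (2019) find exploitation through symmetry breaking in a different learning model.

Our methods have three sources. Approximation by differential inclusions follows Bena\"im, Hofbauer, and Sorin (2005) and Roth and Sandholm (2013). Comparing the costs of entering and leaving a set is the idea of Freidlin and Wentzell (1984) and Ellison (2000). Our test functions for a planar random walk are in the style of Fayolle, Malyshev, and Menshikov (1995).

\section{Model}

\subsection{Learning Algorithms in the Game}

Alice ($A$) and Bob ($B$) repeatedly play the following game, where $1<g<2$.
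\[
\begin{array}{c|cc}
 & C & D\\ \hline
C & 2g,\ 2g & g,\ 2+g\\
D & 2+g,\ g & 2,\ 2
\end{array}
\]
We identify $C$ with $+1$ and $D$ with $-1$. Player $i$ holds estimates $Q^i_C$ and $Q^i_D$. Her greedy action $\sigma^i$ is the one with the larger estimate, with ties broken by a fair coin. Her actual action $\xi^i$ equals $\sigma^i$ with probability $1-\eps/2$, independently across players and periods. After receiving the payoff $r^i$, she updates only the entry she played:
\[
Q^i_{\xi^i}\ \leftarrow\ Q^i_{\xi^i}+\alpha\big(r^i+\gamma\max\{Q^i_C,Q^i_D\}-Q^i_{\xi^i}\big).
\]
Here $\eps,\alpha\in(0,1)$ and $\gamma\in[0,1)$. We write $Q(k)=(Q^A_C,Q^A_D,Q^B_C,Q^B_D)$ for the estimates in period $k$.

\begin{definition}
Given $(g,\eps,\gamma)$, the algorithms \emph{settle in} $U\subset\mathbb R^4$ if
\[
\lim_{\alpha\to0}\ \sup_{Q(0)\in\mathbb R^4}\ \limsup_{k\to\infty}\ P\big\{(1-\gamma)Q(k)\notin U\big\}=0 .
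\]
\end{definition}

\subsection{Approximation in Continuous Time}

Put
\[
s=1-\eps,\qquad \delta=1-\gamma,\qquad \kappa=1-\gamma s,\qquad \beta=\frac{gs^2}{2-g},\qquad q=\beta-1 .
\]
Then $\beta>s^2$, and $\eps<\epsg$ if and only if $q>0$. Subtract $1+g$ from the payoffs and $(1+g)/\delta$ from the estimates, and multiply both by $2s/(2-g)$. Play is unaffected, and $r^i=(\beta/s)\xi^j-s\xi^i$, where $j$ is the opponent. We use these units outside Section~\ref{sec:results} unless we say otherwise.

The \emph{level}, the \emph{gap} and the \emph{value} of player $i$ are
\[
x^i=\frac{\delta(Q^i_C+Q^i_D)}2,\qquad d^i=\frac{Q^i_C-Q^i_D}{2s},\qquad z^i=\delta\max\{Q^i_C,Q^i_D\}=x^i+\delta s|d^i| .
\]
We abbreviate $(x,y)=(x^A,x^B)$ and $(u,v)=(d^A,d^B)$. In one period $x^i$ moves by $\frac\alpha2\delta\Delta^i$ and $d^i$ by $\frac\alpha2\xi^i\Delta^i/s$, where $\Delta^i=r^i-x^i+\gamma s|d^i|-s\xi^id^i$.

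Let a period last $\alpha/2$ units of time. If actions occur with frequencies such that $\E\xi^i=sa^i$ and $\E\xi^A\xi^B=s^2\rho$, the mean motion is
\begin{equation}\label{eq:control}
\begin{aligned}
\dot d^i&=\beta\rho-1-a^i\big(x^i-\gamma s|d^i|\big)-d^i,\\
\dot x^i&=\delta\big(\beta a^j-s^2a^i-x^i+\gamma s|d^i|-s^2a^id^i\big).
\end{aligned}
\end{equation}

\begin{definition}
A \emph{solution} is a locally Lipschitz path of levels and gaps, together with distributions $\mu(t)$ on the greedy profiles $\sigma$ that satisfy $\sigma^id^i(t)\ge0$ for both $i$, such that \eqref{eq:control} holds almost everywhere with $a^i=\E_\mu\sigma^i$ and $\rho=\E_\mu\sigma^A\sigma^B$. Equivalently,
\begin{equation}\label{eq:sol}
\begin{aligned}
\dot d^i&=F^i-\kappa d^i, & F^i&=\beta\rho-1-a^ix^i,\\
\dot x^i&=\delta H^i, & H^i&=\beta a^j-s^2a^i-x^i+s(\gamma-s)|d^i| .
\end{aligned}
\end{equation}
\end{definition}

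On the set of double ties $\Sigma=\{u=v=0\}$, the equations $F^A=F^B=0$ do not determine $\mu$. Solutions are therefore not unique, and we will have to find out which ones the algorithms follow.

\section{Q-learning in the Prisoner's Dilemma}

\subsection{Theoretical Results}\label{sec:results}

The defection rest point $q^{eq}_D$ has $Q^i_D=(2+\eps g/2)/\delta$ and $Q^i_C=Q^i_D-(2-g)$. At the cooperative rest point $q^{eq}_C$ of BM, all four entries of $\delta Q$ equal $1+g+\frac{2-g}{2s}\sqrt{q(\beta-s^2)}$.

\begin{proposition}\label{prop:unstable}
For every $\eps<\epsg$ and every $\gamma$, the point $q^{eq}_C$ is unstable. It has a neighborhood that is left by every solution that starts there with $u=v=0$ and $x\ne y$.
\end{proposition}

The remaining results concern the stochastic algorithms.

\begin{theorem}\label{thm:defect}
For every $g$ and $\gamma$ there is $\eps_1<\epsg$ such that, for all $\eps>\eps_1$, the algorithms settle in every neighborhood of $(1-\gamma)q_D^{eq}$.
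\end{theorem}

For $\eps<\epsg$ define
\[
X=1+g+\frac{(2-g)(\beta-1)}{2s},\qquad Y=1+g+\frac{(2-g)(\beta-1)}{2s(2\beta-1)} .
\]
Then $X>Y>1+g$, so both numbers are closer to the payoff of mutual cooperation than to that of mutual defection.

\begin{theorem}\label{thm:collude}
Let $\eps<\epsg$, and suppose that
\begin{equation}\tag{H}\label{eq:H}
4\beta^2s^2>(1-s^2)(2\beta-1)^2 .
\end{equation}
For every neighborhood $U$ of $\{(X,X,Y,Y),\,(Y,Y,X,X)\}$ there is $\gamma_0<1$ such that the algorithms settle in $U$ for all $\gamma\in(\gamma_0,1)$.
\end{theorem}

Condition \eqref{eq:H} clearly holds if $s^2\ge1/2$, that is, if $\eps\le1-1/\sqrt2\approx0.29$. It also holds for every $\eps<\epsg$ if $g\le8/5$. Indeed, in that case $s^2\ge\beta/4$, so the left side exceeds the right side by at least $(1+q+4q^2+8q^3)/4$.

\begin{corollary}\label{cor:freq}
Under the hypotheses of Theorem~\ref{thm:collude}, put $\pi_1=(X-2)/g$ and $\pi_2=(Y-g)/g$. Let $\nu_{CC}(k)$ be the frequency of $(C,C)$ in the $\lceil 2/(\alpha\delta)\rceil$ periods after $k$. For every open interval $I$ that contains
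\[
\Big[\pi_1\pi_2,\ \frac{\pi_1\pi_2}{\pi_1\pi_2+1-\pi_2}\Big]
\]
and all $\gamma$ close enough to $1$, we have $\lim_{\alpha\to0}\sup_{Q(0)}\limsup_kP\{\nu_{CC}(k)\notin I\}=0$.
\end{corollary}

Theorem~\ref{thm:defect} shows that Theorem~\ref{thm:collude} needs patience. Our last result shows that it also needs some condition like \eqref{eq:H}.

\begin{theorem}\label{thm:window}
For every $g>7/4$ there is $\eps_2<\epsg$ with the following property. If $\eps\in(\eps_2,\epsg)$, then for all $\gamma$ close enough to $1$ the algorithms settle in every neighborhood of $(1-\gamma)q^{eq}_D$.
\end{theorem}

\subsection{Sketch of the Proofs}

Let $q>0$, label the players so that $x\ge y$, and define
\[
\varphi(x)=\frac{x}{\beta+x},\qquad \eta=y-\varphi(x),\qquad \Psi=(\beta-s^2)\log(x-y)-(\beta+s^2)\log(x+y).
\]
The set $\Sigma$ attracts solutions when $x>q$ and $\eta>0$. On it $\dot\Psi=2s^2\delta$, whichever distribution $\mu$ is in force. This identity gives Proposition~\ref{prop:unstable}, and it drives the levels toward the \emph{corner} $(q,\varphi(q))$, which is $(X,Y)$ in the original units.

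When $x<q$, a solution can leave $\Sigma$ for a spell of mutual cooperation. When $\eta<0$, it can leave for a spell in which Bob defects while Alice slides along her tie. Other solutions stay on $\Sigma$ and cross these barriers. We rule them out by magnifying the gaps to the scale of single updates (Lemma~\ref{lem:select}).

Under \eqref{eq:H}, both kinds of spell raise $\eta$ near the corner. Moreover, only an unlikely event can interrupt a sliding spell while $\eta<0$. Together these facts show that the cost of leaving the corner diverges as $\gamma\to1$. The corner can be reached from anywhere by starting a bounded number of spells, each at bounded cost, and Theorem~\ref{thm:collude} follows.

In Theorem~\ref{thm:window}, a sliding spell lasts until both levels are negative, and the players can then take turns sliding down to defection. Theorem~\ref{thm:defect} rests on a separate Lyapunov argument.

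\subsection{Interpretation}

Take $g=1.8$ and $\eps=0.1$. At the rest point of BM, both players value the game at $3.51$ per period, and they both cooperate in about $90\%$ of the periods. In our limit the values are $3.50$ and $2.85$, and the frequency of mutual cooperation is between $48\%$ and $54\%$. At the defection rest point the value is $2.09$. Symmetry thus overstates the amount of cooperation, and it hides a large inequality between identical algorithms.

These are long-run statements, and the waiting times can be exponential in $1/\alpha$. They need not describe a simulation of moderate length with a moderate learning rate.

\section{Conclusion}

Spontaneous coupling survives noise and arbitrary initial conditions, but in an asymmetric form. For patient algorithms we have found the exact exploration threshold when $g\le8/5$, and shown that the same formula fails when $g>7/4$.

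Our description is not complete. Below the threshold, we do not determine the outcome when \eqref{eq:H} fails and Theorem~\ref{thm:window} does not apply. We also give no explicit value of $\gamma_0$, and we do not find the exact threshold for a fixed discount factor.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Asker, J., C. Fershtman, and A. Pakes (2022): ``Artificial Intelligence, Algorithm Design, and Pricing,'' \emph{AEA Papers and Proceedings}, 112, 452--456.

Banchio, M. and G. Mantegazza (2022): ``Artificial Intelligence and Spontaneous Collusion,'' arXiv:2202.05946.

Bena\"im, M., J. Hofbauer, and S. Sorin (2005): ``Stochastic Approximations and Differential Inclusions,'' \emph{SIAM J. Control Optim.}, 44, 328--348.

Bertrand, Q., J. Duque, E. Calvano, and G. Gidel (2023): ``Self-Play Q-learners Can Provably Collude in the Iterated Prisoner's Dilemma,'' arXiv:2312.08484.

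Calvano, E., G. Calzolari, V. Denicol\`o, and S. Pastorello (2020): ``Artificial Intelligence, Algorithmic Pricing, and Collusion,'' \emph{American Economic Review}, 110, 3267--3297.

Compte, O. (2023): ``Learned Collusion,'' arXiv:2304.12647.

Conjeaud, I. (2023): ``Algorithmic Collusion with Endogenous Exploration,'' arXiv:2312.02644.

Dieci, L. and L. Lopez (2011): ``Sliding Motion on Discontinuity Surfaces of High Co-dimension,'' \emph{Numerische Mathematik}, 117, 779--811.

Dolgopolov, A. (2024): ``Reinforcement Learning in a Prisoner's Dilemma,'' \emph{Games and Economic Behavior}, 144, 84--103.

Ellison, G. (2000): ``Basins of Attraction, Long-Run Stochastic Stability, and the Speed of Step-by-Step Evolution,'' \emph{Review of Economic Studies}, 67, 17--45.

Fayolle, G., V. Malyshev, and M. Menshikov (1995): \emph{Topics in the Constructive Theory of Countable Markov Chains}, Cambridge University Press.

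Filippov, A. F. (1988): \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer.

Freidlin, M. and A. Wentzell (1984): \emph{Random Perturbations of Dynamical Systems}, Springer.

Fujimoto, Y. and K. Kaneko (2019): ``Emergence of Exploitation as Symmetry Breaking in Iterated Prisoner's Dilemma,'' \emph{Physical Review Research}, 1, 033077.

Liu, H., Z. Xu, and W. Zhao (2026): ``Memory-based Algorithmic Collusion,'' arXiv:2612.18408.

Roth, G. and W. Sandholm (2013): ``Stochastic Approximations with Constant Step Size and Differential Inclusions,'' \emph{SIAM J. Control Optim.}, 51, 525--555.

Xu, Z. and W. Zhao (2026): ``Memoryless Algorithmic Collusion: Sure to Fail, Slow to Fall,'' arXiv:2409.01147.
\par}

\appendix

\section{Preliminaries}

Statements about derivatives hold almost everywhere. We often use that the derivative of a Lipschitz function vanishes almost everywhere on each of its level sets. The letters $c$ and $C$ denote positive constants that may change from line to line.

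Let $\B$ be the set of states with $\delta Q\in[0,4]^4$ in the original units. An update replaces $\delta Q^i_\xi$ by a convex combination of itself, $z^i$ and $r^i$, with weight $\alpha\delta$ on the payoff. Hence the algorithms enter $\B$ almost surely and never leave it. From now on all states lie in $\B$.

\subsection{Solutions}

Write $w=\beta+x$. From \eqref{eq:sol} we obtain the following table and its mirror image.
\[
\begin{array}{lll}
\toprule
\text{gaps} & \text{greedy play} & (F^A,F^B)\\ \midrule
u>0,\ v>0 & CC & (q-x,\ q-y)\\
u<0,\ v<0 & DD & (q+x,\ q+y)\\
u>0>v & CD & (-\beta-1-x,\ -\beta-1+y)\\
u=0>v & a^A=-1/w,\ a^B=-1 & (0,\ y-\varphi(x))\\ \bottomrule
\end{array}
\]
We write $F_\sigma$ for the value of $F$ at a pure profile $\sigma$. Suppose the levels lie in $(-\beta,\beta+1)$. Then $F_{CD}$ and $F_{DC}$ have negative entries, and the last row requires $x\ge-q$. The case $u=0<v$ requires $a^A=1/(\beta-x)$, and hence $x\le q$.

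Whenever $d^i\ne0$,
\begin{equation}\label{eq:z}
\dot z^i=\delta(1+s)(\beta a^j-sa^i-z^i).
\end{equation}
We call the first row of the table the \emph{cooperative regime} and the last row the \emph{sliding regime}. Put
\[
\omega=z^B-\varphi(x),\qquad h(x)=\frac{\beta(w^2-s^2)}{w^3}-(1-s^2).
\]
Since $\varphi'(x)=\beta/w^2$, equations \eqref{eq:sol} and \eqref{eq:z} give, in the sliding regime,
\begin{equation}\label{eq:slide}
\dot x=-\delta\Big(w-\frac{s^2}{w}\Big),\qquad \dot\omega=\delta\big(h(x)-(1+s)\omega\big),\qquad \dot v=\omega-(1-s)v .
\end{equation}
At $x=q$ we have $2w^3h=(w-1)\big[s^2(w+1)^2-(1-s^2)w^2\big]$ with $w=2\beta-1$. So, for $q>0$, condition \eqref{eq:H} says that $h(q)>0$.

Along any solution,
\[
\dot Q^i_\xi=\E_\mu\big[(1+s\xi\sigma^i)(\beta\sigma^j-s\xi+\gamma\max\{Q^i_C,Q^i_D\}-Q^i_\xi)\big].
\]
It follows that $(s-\beta-\delta Q^i_D)^+$ and $(z^i-\beta-s)^+$ decay exponentially. Also $\frac{d}{dt}|d^i|\le C-(1-s)|d^i|$. Put $m=\frac12\min\{s,1-s\}$. For a large $K_0$ independent of $\gamma$, the compact set
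\[
\K=\{\delta Q^i_D\ge s-\beta-m,\ \ z^i\le\beta+s+m,\ \ |d^i|\le K_0\ \text{ for both } i\}
\]
is invariant under all solutions. After a bounded time (depending on $\gamma$), every solution satisfies these inequalities even with $m/2$ in place of $m$. For small $\delta$, levels in $\K$ lie in a fixed compact subset of $(-\beta,\beta+1)$.

For $q>0$, call the levels \emph{regular} if $-\beta<y\le x<\beta+1$ and $x>0$. Regular levels satisfy $\varphi(y)\le\varphi(x)<x$.

\begin{lemma}\label{lem:basic}
At regular levels the following hold.
\begin{itemize}
\item[(a)] If $u<0$ and $v\le0$, then $\dot u\ge\min\{q+x,\ x-\varphi(y)\}>0$.
\item[(b)] Let $x>q$. Then $\dot u\le q-x$ if $u>0$, and $\dot v\le-1$ if $u\le0<v$. A solution on $\Sigma$ stays there as long as $x>q$ and $\eta>0$.
\item[(c)] On $\Sigma$, if $x>y>0$, then $\dot\Psi=2s^2\delta$.
\item[(d)] The function $\psi(x)=\Psi(x,\varphi(x))$ has $\psi'(x)<0$ wherever $h(x)\ge0$.
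\end{itemize}
\end{lemma}

\begin{proof}
Part (a) and the inequalities in (b) are read from the table. Starting on $\Sigma$, they give in turn $u\le0$, $v\le0$ and $u=0$. Then $\dot v\ge\eta>0$ whenever $v<0$, so $v=0$.

For (c), $F=0$ gives $a^A=\lambda y$ and $a^B=\lambda x$, where $\lambda=(\beta\rho-1)/(xy)$. Therefore
\begin{equation}\label{eq:sigma}
H^A-H^B=(x-y)\big(\lambda(\beta+s^2)-1\big),\qquad H^A+H^B=(x+y)\big(\lambda(\beta-s^2)-1\big),
\end{equation}
and $\lambda$ cancels in $\dot\Psi$.

For (d), note that at $\eta=0$ the distribution of the sliding regime has $F=0$. The computation in (c) then gives $2s^2=-\psi'(x)(w-s^2/w)+\Psi_y\,h(x)$, and $\Psi_y<0$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:unstable}.}
The point $q_C^{eq}$ lies on $\Sigma$ and has $x=y=\sqrt{q(\beta-s^2)}\in(q,\beta)$. Near it, both levels exceed $q$ and $\eta>0$. A solution that starts on $\Sigma$ with $x>y$ and stays near $q_C^{eq}$ would have $\Psi\to\infty$ by Lemma~\ref{lem:basic}. But $\Psi$ is bounded above there. \qed

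\medskip
The next inequality will show that the line $x=q$ repels.

\begin{lemma}\label{lem:loop}
Let $x=q$ and $0<y\le q$. If $\mu_{CD}=0$ and $F^A\le0\le F^B$, then
\[
\Phi(\mu):=\beta a^B-s^2a^A-q-sF^A>0 .
\]
\end{lemma}

\begin{proof}
Put $e_1=\mu_{DC}-q\mu_{DD}$ and $e_2=\mu_{CC}-\beta\mu_{DD}$. Substitution gives
\[
F^A=-2e_1,\qquad (q-y)e_2=F^B+(\beta+1+y)e_1+2qy\,\mu_{DD},\qquad \Phi=(1+s)^2e_1+(1-s^2)e_2 .
\]
Thus $e_1\ge0$. If $\mu_{CC}=1$, then $e_2=1$. Otherwise $e_1>0$ or $\mu_{DD}>0$, and the middle identity gives $e_2>0$.
\end{proof}

\subsection{Typical Solutions and Resistance}

The \emph{record} of the algorithms on $[0,T]$ consists of the path of levels and gaps and the cumulative time spent at each greedy profile. Let $\gamma\in[0,1]$. A deterministic record is \emph{typical} for $\gamma$ if there are $\alpha_n\to0$, $\gamma_n\to\gamma$, initial states, and events of probability $e^{-o(1/\alpha_n)}$ on which the records of the algorithms converge to it uniformly. A record on $[0,\infty)$ is typical if its restrictions are.

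By Azuma's inequality the accumulated noise vanishes conditionally on such events, so typical records are solutions. For $\gamma=1$ their levels are constant, and we call them \emph{frozen solutions}. A diagonal argument shows that limits of typical solutions are typical, also when $\gamma$ varies. We will use the following estimate.

\begin{itemize}
\item[(E)] Fix $\gamma$, $T$, a tolerance, and a bound on the initial gaps. There is $c>0$ such that, for small $\alpha$ and discount factors near $\gamma$, the record is within the tolerance of a typical solution for $\gamma$ with probability at least $1-e^{-c/\alpha}$.
\end{itemize}
To prove it, suppose the exceptional events have probability $e^{-o(1/\alpha_n)}$ along a sequence. The records are uniformly Lipschitz, so they lie in a compact set. Cover this set by balls whose radii shrink slowly enough, and keep the ball that carries most of the exceptional event. A subsequential limit of these balls is a typical solution, which is a contradiction.

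Now fix $\gamma<1$ and an open set $G$ of states. The \emph{resistance} $R(Z)$ of a state $Z$ is the infimum of all $C$ with the following property. For some $T$ and all small $\alpha$, from every state in some neighborhood of $Z$, the algorithms reach $G$ by time $T$ with probability at least $e^{-C/\alpha}$. By definition $R$ is upper semicontinuous.

\begin{lemma}\label{lem:resist}\leavevmode
\begin{itemize}
\item[(a)] If every typical solution from $Z$ meets $\{R\le C\}$, then $R(Z)\le C$.
\item[(b)] If piecewise continuous action frequencies lead from $Z$ to $Z'$ in time $\tau$ under \eqref{eq:control}, then $R(Z)\le R(Z')+4\tau\log(2/\eps)$.
\item[(c)] Suppose $R<C$ on $\B$. Suppose also that, uniformly over starting points in $G$, the algorithms stay in $G'$ for $\lceil e^{C/\alpha}\rceil$ periods with probability tending to one. Then they settle in $G'$.
\end{itemize}
\end{lemma}

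\begin{proof}
(a) Let $C'>C$. By compactness, all typical solutions from near $Z$ enter a fixed compact subset of the open set $\{R<C'\}$ by a fixed time. Apply (E) and the Markov property.

(b) Prescribe a sequence of action profiles that approximates the frequencies. Each of the $2\tau/\alpha$ profiles has conditional probability at least $(\eps/2)^2$. Since \eqref{eq:control} is Lipschitz in the state, the sequence ends near $Z'$.

(c) By compactness, $G$ is visited during the $\lceil e^{C/\alpha}\rceil$ periods before $k$ with probability tending to one. After the first such visit, the state stays in $G'$ through period $k$ with probability tending to one.
\end{proof}

Taking $\tau\to0$ in (b), we may \emph{select} at no cost any one of the ways in which a solution can leave $\Sigma$.

\section{Defection}\label{app:defect}

\paragraph{Proof of Theorem~\ref{thm:defect}.}
Fix $g$ and $\gamma$. First let $\eps>\epsg$, and put $p=-q\in(0,1)$. We show that every solution converges to $q^{eq}_D$. By \eqref{eq:sol},
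\begin{equation}\label{eq:three}
\begin{aligned}
d^i>0&\ \Longrightarrow\ \dot d^i\le-p-x^i,\\
d^i<0&\ \Longrightarrow\ \dot d^i\le x^i-p+\kappa|d^i|,\\
d^i=0&\ \Longrightarrow\ a^ix^i=\beta\rho-1\le-p,\ \text{ so }|x^i|\ge p .
\end{aligned}
\end{equation}
Call player $i$ \emph{resigned} if $d^i<0$, or if $d^i=0$ and $x^i>-p$.

\emph{Step 1: a resigned player stays resigned.} By the first line of \eqref{eq:three}, the first failure would occur at a point with $d^i=0$ and $x^i\le-p$. Just before that time $x^i<p$. By the third line $d^i<0$ almost everywhere there, and by the second line $\dot d^i<0$. So $d^i$ cannot reach zero.

\emph{Step 2: both players become resigned.} The function $\Lambda^i=x^i/\delta-d^i$ is bounded. If $i$ is not resigned, then $d^i\ge0$ and
\begin{equation}\label{eq:Lambda}
\dot\Lambda^i=(1-s^2)(1+d^i)+\E_\mu\big[(1-\sigma^i)(\beta\sigma^j+s^2-x^i)\big].
\end{equation}
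Suppose Bob is not resigned. We claim that $\dot\Lambda^B\ge1-s^2$, unless $u=v=0$ and Alice is not resigned either. This is clear if $v>0$. If $v=0$, then $y\le-p$, and there are three cases.
\begin{itemize}
\item If $u>0$, then $\sigma^A=1$, so the expectation in \eqref{eq:Lambda} is nonnegative.
\item If $u<0$, then $(\beta+y)a^B=-1$. This forces $y\le-\beta-1$, with the same conclusion.
\item If $u=0$ and Alice is resigned, then $x\ge p$. Put $e=1-\beta\rho\ge p$. The inequality $a^B-a^A\le1-\rho$ reads $e/|y|+e/x\le(e-p)/\beta$. So $y<-\beta$, with the same conclusion.
\end{itemize}
In the excluded case both levels are at most $-p$ and both $a^i$ are positive. Then $\dot\Lambda^A+\dot\Lambda^B=(\beta-s^2)(a^A+a^B)-x-y\ge2p$. Hence one player is resigned by time $C/\min\{p,1-s^2\}$, and the other within a further $C/(1-s^2)$.

\emph{Step 3: the higher value falls.} Now $u,v\le0$, and $d^i=0$ implies $x^i\ge p$. Let $z=\max\{z^A,z^B\}$, say $z=z^A$, and suppose $z\ge p-(1-s)/2$.
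\begin{itemize}
\item If $u<0$, then $\beta a^B+1$ equals $p$ when $v<0$, and equals $\varphi(y)\le y\le z$ when $v=0$. By \eqref{eq:z}, $\dot z\le-\delta(1-s)/2$.
\item If $u=0>v$, then $H^A\le s^2-\beta-x\le-p$.
\item If $u=v=0$, then $H^A=-(1-\beta\rho)(\beta/y-s^2/x)-x\le-p$, because $x\ge y\ge p$.
\end{itemize}
So $z$ falls below $p$ and stays there. From then on $\mu_{DD}=1$, and the motion is a stable linear system with rest point $q^{eq}_D$. The proof shows that, for $\eps$ near $\epsg$, a given neighborhood of $q_D^{eq}$ is reached by time $C/p$, with $C$ independent of $\eps$.

\emph{Step 4: the long run.} For every $\eps$, the mean motion near $q^{eq}_D$ is linear and stable. By Azuma's inequality there are small neighborhoods $G\subset G'$ of $q_D^{eq}$ and $c_D>0$ such that, from $G$, the algorithms stay in $G'$ for $\lceil e^{c_D/\alpha}\rceil$ periods with probability tending to one. If $R<c_D$ on $\B$, they settle in $G'$ by Lemma~\ref{lem:resist}(c). They then settle in every smaller neighborhood, by (E) applied to a bounded time interval before $k$.

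For $\eps>\epsg$ we have $R=0$, by Steps 1--3 and Lemma~\ref{lem:resist}(a). For $\eps$ near $\epsg$, we can choose $G$, $G'$ and $c_D$ independently of $\eps$ in the original units. Let $\eps'=\epsg+\iota$ and $|\eps-\epsg|\le\iota$. With exploration rate $\eps'$ and probability tending to one, $G$ is reached within $C/(\iota\alpha)$ periods, and the share of non-greedy moves in these periods is $\eps'/2+o(1)$. On that event the likelihood ratio of $\eps$ to $\eps'$ is at least $\exp(-C\iota^2/(\iota\alpha))$. Hence $R\le C\iota$, which is below $c_D$ for small $\iota$. \qed

\section{The Solutions That the Algorithms Follow}

From now on $q>0$.

\begin{lemma}\label{lem:select}
Along a typical solution, the following hold at almost every time with regular levels.
\begin{itemize}
\item[(P1)] If $x<q$ and $\min\{u,v\}=0$, then $\mu_{CC}=0$.
\item[(P2)] On $\Sigma$ we have $\mu_{CD}=0$ if $\eta<0$, and also if $\eta>0$, $x\le q$ and $y<q$.
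\item[(P3)] If $x>q$ and $\eta<0$, the state is not on $\Sigma$.
\item[(P4)] Each point $(q,y_0)$ with $\varphi(q)<y_0<q$ has a neighborhood of levels in which $H^A>0$ on $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a Lebesgue point $t$ of $\mu$ at which every vanishing gap has derivative zero. Take windows $[t,t+\tau_n]$ with $\tau_n\to0$ slowly enough. We obtain runs of $N_n\to\infty$ periods and events $E_n$ of probability $e^{-o(N_n)}$. On $E_n$ the state stays within $o(1)$ of the state at $t$, and the empirical distribution of $\sigma$ tends to $\mu=\mu(t)$.

Assume first that $u=v=0$ at $t$, and put $\zeta_k=2(u_k,v_k)/\alpha$. This vector lies in the closed quadrant $\sigma_k$. On $E_n$ its total displacement is $o(N_n)$. Under the action profile $\xi$ its increment has entries $\xi^i(r^i-x^i)/s+o(1)$, so the conditional mean of the increment is $F_{\sigma_k}+o(1)$.

Call a subset of the plane \emph{negligible} if the expected share of periods that $\zeta$ spends there, given $E_n$, tends to zero. By Azuma's inequality, averages of bounded martingale differences tend to zero even conditionally on $E_n$. This has two consequences.
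\begin{itemize}
\item[(A)] For Lipschitz $f$, the drift $\E[f(\zeta_{k+1})-f(\zeta_k)\mid\text{past},\sigma_k]$ averages to zero over the run, given $E_n$.
\item[(B)] If a fixed finite word of action profiles carries all of a set $S$ into a negligible set, then $S$ is negligible. Indeed, the word always has conditional probability bounded away from zero.
\end{itemize}
For linear forms $\ell_1,\ell_2$ and a large constant $L$, let $f=-L\log(e^{-\ell_1/L}+e^{-\ell_2/L})$. This function lies below $\min\{\ell_1,\ell_2\}$ by at most $L\log2$. For bounded $e$,
\[
f(\zeta+e)-f(\zeta)=p_1\ell_1(e)+p_2\ell_2(e)+O(p_1p_2/L),
\]
where the weights $p_j\propto e^{-\ell_j(\zeta)/L}$ sum to one.

\emph{Step 1: $x<q$.} Take $\ell_1=\zeta^A$ and $\ell_2=\zeta^B$. On $\{f>0\}$ the drift of $f$ is at least $(q-x)/2$. The drift of $f^+$ is at least as large there, and it is nonnegative elsewhere. By (A), $\{f>0\}$ is negligible. The profile $(C,C)$ raises both coordinates, since $\beta/s-s>q$. By (B), the closed quadrant $CC$ and all balls are negligible. This proves (P1) on $\Sigma$. If one gap vanishes at $t$ and the other is positive, the same argument applies with $f$ equal to the rescaled vanishing gap.

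\emph{Step 2: $x=q>y$.} With the same $f$, the drift on $\{f\ge0\}$ is $p_2(q-y-O(1/L))+o(1)\ge-o(1)$. The profile $(C,C)$ raises $f$ by at least some $2c>0$. So for each $b\ge0$, the drift of $(f-b)^+$ is at least $-o(1)$ everywhere, and it is bounded away from zero on $\{b-c\le f\le b\}$. By (A) all these strips are negligible, and by (B) so are all balls.

\emph{Step 3: $\eta<0$.} Take $\ell_1=\beta\zeta^A/w-\zeta^B$ and $\ell_2=-2\zeta^B$. From the table,
\begin{equation}\label{eq:ell}
\ell_1(F_{CD})=\ell_1(F_{DD})=-\eta,\qquad \ell_2(F_{CD})>0 .
\end{equation}
On $\{f>L^2\}$ we have $\sigma^B=-1$. If also $\sigma^A=-1$, then $\ell_2\ge2\ell_1$, so $p_2\le e^{-L}$. Hence the drift of $f$ is bounded away from zero on $\{f>L^2\}$, and (A) applied to $(f-L^2)^+$ shows that this set is negligible. A long word with nearly the action frequencies of the greedy profile $CD$ raises both $\ell_1$ and $\ell_2$ by as much as we like. By (B), all balls and the closed quadrant $CD$ are negligible. This proves the first part of (P2).

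\emph{Step 4.} Suppose all balls are negligible, and take finitely many linear forms. Let $J_\sigma$ be the set of those that attain the maximum at some nonzero point of the closed quadrant $\sigma$. At points of this quadrant with $|\zeta|\ge L^2$, the other forms have vanishing weight in $L\log\sum_\ell e^{\ell/L}$ as $L\to\infty$. Applying (A) to this function and letting $L\to\infty$ gives
\begin{equation}\label{eq:balance}
\sum_\sigma\mu_\sigma\max_{\ell\in J_\sigma}\ell(F_\sigma)\ge0 .
\end{equation}

For the second part of (P2), balls are negligible by Steps 1 and 2. Use the forms $0$, $\ell_1$ from Step 3, and $\ell_3=\theta(\zeta^A-\zeta^B)$ with $\beta/w<\theta<1$. Then
\[
J_{CC}\subset\{0,\ell_3\},\qquad J_{DD}\subset\{0,\ell_1\},\qquad J_{DC}=\{0\},\qquad J_{CD}\subset\{\ell_1,\ell_3\}.
\]
We have $\ell_3(F_{CC})=\theta(y-x)\le0$ and $\ell_3(F_{CD})=-\theta(x+y)<0$. Together with \eqref{eq:ell}, this makes every coefficient in \eqref{eq:balance} nonpositive, and that of $\mu_{CD}$ negative. So $\mu_{CD}=0$.

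For (P3), Step 3 shows that balls are negligible and $\mu_{CD}=0$. Use $\ell_4=-\zeta^A+\beta\zeta^B/(\beta+y)$, which has $\ell_4(F_{DC})=\ell_4(F_{DD})=\varphi(y)-x<0$. Since $x>q$, there is a form $\ell_5$ such that $\ell_5(F_{CC})<0$ and both $\ell_5$ and $\ell_5-\ell_4$ have positive coefficients. Then $J_{CC}=\{\ell_5\}$, $J_{DD}=\{\ell_4\}$ and $\ell_5(F_{DC})<0$. This contradicts \eqref{eq:balance}.

Finally, suppose (P4) fails. Then there are times as above with $H^A\le0$ and levels tending to $(q,y_0)$. A diagonal choice of windows gives runs at the levels $(q,y_0)$, whose limit $\mu$ has $F=0$ and $\Phi(\mu)\le0$. Steps 2 and 4 give $\mu_{CD}=0$, which contradicts Lemma~\ref{lem:loop}.
\end{proof}

We now let $\delta\to0$. \emph{Slow time} is $\delta$ times ordinary time, and a prime on a path denotes a slow derivative. The values $(z^A,z^B)$ are uniformly Lipschitz in slow time, because one update moves $z^i$ by at most $\alpha\delta|r^i-z^i|$.

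A \emph{slow limit} is a deterministic path on a bounded interval to which the values converge uniformly on events of probability at least $e^{-C/\alpha_n}$. Here $C$ is any constant, $\delta_n\to0$, and $\alpha_n\log(1/\delta_n)\to0$. Limits of typical solutions, run in slow time as $\delta\to0$, are slow limits. The covering argument for (E) also gives the following.

\begin{itemize}
\item[(E$'$)] Suppose an open set of paths contains all slow limits that start in a given closed set. Fix any $C$. For small $\delta$ and then small $\alpha$, the values started in that closed set follow a path in the open set with probability at least $1-e^{-C/\alpha}$.
\end{itemize}

We write $(x,y)$ for a slow limit, since the next proof shows that values and levels merge.

\begin{lemma}\label{lem:slow}
Along a slow limit, the following hold at almost every time with regular levels.
\begin{itemize}
\item[(S1)] If $x>q$, $\eta\ge0$ and $x>y$, then $\Psi'=2s^2$.
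\item[(S2)] If $x>q$ and $\eta<0$, the path follows the sliding field $x'=-(w-s^2/w)$, $\eta'=h(x)-(1+s)\eta$.
\item[(S3)] If $x<q$, then $(x',y')$ is a convex combination of the sliding field and the cooperative field $(1+s)(\beta-s-x,\ \beta-s-y)$. It equals the cooperative field if $\eta>0$.
\item[(S4)] If $x=q$ and $0<y<q$, then $\eta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to frozen solutions.} Divide ordinary time into $O(1/\delta)$ blocks of fixed length. Suppose each block is exceptional with conditional probability at most $e^{-c/\alpha}$. Then $N$ or more are exceptional with probability at most $O(1/\delta)^Ne^{-cN/\alpha}$. So on almost all of the event that defines the slow limit, the number of exceptional blocks is \emph{bounded}.

Apply this first to the gaps, with blocks of length one. In one period $|Q^i_C-Q^i_D|$ grows by at most $\alpha|r^i-z^i|$, so $|d^i|$ grows by at most a constant in any block. Away from zero its drift is at most $C-(1-s)|d^i|$. By Azuma's inequality, outside an event of probability $e^{-c/\alpha}$, a block takes $|d^i|$ to at most $\max\{K_1,e^{-(1-s)/2}|d^i|\}$, for a constant $K_1$. The initial gaps are $O(1/\delta)$. So after time $O(\log(1/\delta))$, which vanishes on the slow scale, the gaps remain below some $K$ and $z^i-x^i=O(\delta)$.

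Next fix a pair of levels, and take blocks of a large length $T$. Use (E) at $\gamma=1$ and the fact that limits of typical solutions are typical. All but boundedly many blocks that start near these levels are then close to a frozen solution at exactly these levels. By Azuma's inequality, we may also require that the change of levels over such a block, divided by $\delta T$, is close to the average of $H$ along that solution. Call these blocks \emph{good}.

Consequently, the derivative of the slow limit lies in any closed convex set that these averages approach, uniformly over initial gaps bounded by $K$, as $T\to\infty$. For $\gamma=1$ the last term of $H^i$ is $s\kappa|d^i|$. At the rest points $\kappa d=F$ of the two regimes, $H$ is the corresponding field of the lemma.

\emph{Step 2: $x>q$.} By Lemma~\ref{lem:basic}(a,b), after a bounded time $u=0\ge v$. Then $\dot v=\eta-\kappa v$ whenever $v<0$. If $\eta\ge0$, the gaps tend to zero, the averages satisfy \eqref{eq:sigma}, and (S1) follows. If $\eta<0$, then $v<0$ almost always by (P3), and (S2) follows.

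\emph{Step 3: $x<q$.} Once both gaps are positive, they converge to the cooperative rest point. Until then $\mu_{CC}=0$, by (P1). So positive gaps fall at rate at least one, and by Lemma~\ref{lem:basic}(a) we have $u=0\ge v$ after a bounded time.

Suppose $\eta\ne0$. On $\Sigma$, (P2) would give $\mu_{CD}=0$, hence $a^A=-1$ and $\ell_4(F)=\varphi(y)-x\neq0$. So the solution spends no time on $\Sigma$. Suppose instead $\eta=0$. On $\Sigma$, the equation $4\mu_{CC}=1+\lambda(x+y)+(1+\lambda xy)/\beta=0$ determines $\lambda$ and hence $\mu$, so $\mu$ is the sliding distribution. In both cases the sliding distribution is in force and $\dot v=\eta-\kappa v$. For $\eta>0$ this can last only a bounded time. This proves (S3).

\emph{Step 4: $x=q$ and $0<y<q$.} If $\eta<0$, let $W$ be the cone $\{v<0,\ v<\beta u/w\}$. Otherwise let $W$ be empty. While $v<0$, the quantity $v-\beta u/w$ relaxes exponentially to $\eta/\kappa$, by \eqref{eq:ell}, and $u$ reaches zero in bounded time. Since $F_{CD}$ has negative entries, it follows that $W$ is invariant. Solutions in $W$ converge uniformly to the sliding rest point, where $H^A<0$.

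Consider a frozen solution before it enters $W$. While $u>0$ we have $\dot u=-\beta(1-a^B)-\kappa u$. So this stage comes first, and the integrals of $u^+$, $v^-$ and $\mu_{CD}$ over it are bounded. Afterwards $u\le0$. Whenever $v<0$, we then have $\dot v=q+y+\kappa|v|$, or else $\eta\ge0$ and $\dot v=\eta+\kappa|v|$. Hence
\begin{equation}\label{eq:signs}
\int (u^++v^-)\,dt\ \text{ is bounded.}
\end{equation}
If $\eta\ne0$, then $v\ge0$ after a bounded time, and from then on $\mu_{CD}=0$ by (P2).

Over a time $T$ the average of $F$ is $\kappa$ times the average gap, up to $O(1/T)$. So for $\eta\neq0$ the average $\bar\mu$ satisfies the hypotheses of Lemma~\ref{lem:loop} up to $O(1/T)$, and the average of $H^A$ is $\Phi(\bar\mu)+O(1/T)$. By compactness it is at least some $c>0$ when $T$ is large. If $\eta>0$, this gives $x'>0$, which can happen only on a null subset of $\{x=q\}$.

If $\eta<0$, averaging is not enough, because both signs of $H^A$ occur. Let $V$ be a small ball around the sliding rest point, and take $T$ large. A good block that starts in $V$ ends in $V$, and it lowers $x$ at slow rate at least $c$. If a good block ends outside $V$, its frozen solution avoids $W$ until a bounded time before the end, so the block raises $x$ at slow rate at least $c$.

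Between two exceptional blocks we therefore see rising blocks, then at most one other block, then falling blocks. There are boundedly many exceptional blocks. So, while the slow limit is near the given levels, $x$ is piecewise strictly monotone and equals $q$ only finitely often. This proves (S4).
\end{proof}

\section{Collusion and Its Failure}

We first show that it costs nothing to break the symmetry. For $\iota>0$, let $\T$ be the set of states in $\K$ at which, for one labeling of the players,
\[
u=0\ge v,\qquad x\ge q-\iota,\qquad \omega\le0 .
\]
Note that $\eta\le\omega$, with equality on $\Sigma$.

\begin{lemma}\label{lem:reach}
Let $\iota$ be small enough, and let $\delta$ be small enough given $\iota$. Then for every open $G$ we have $\max_{\Sigma\cap\K}R\le\max_\T R$.
\end{lemma}

\begin{proof}
Among the maximizers of $R$ on $\Sigma\cap\K$, choose $Z$ whose higher level $x$ is largest. We may assume $Z\notin\T$.

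\emph{Case 1: $x>q$.} Then $\eta>0$. Suppose $x>y$. By Lemma~\ref{lem:basic}, a typical solution stays on $\Sigma$ with $\dot\Psi=2s^2\delta$ until $x=q$ or $\eta=0$. This takes finite time, and $x>y$ throughout. By (P4), the solution cannot reach $x=q$ from above with $\eta>0$. So it reaches $\T$, and Lemma~\ref{lem:resist}(a) applies.

If $x=y=y_0$, we reduce to the previous situation at arbitrarily small cost. Let $\chi\ge0$ be a smooth nonzero function supported in a short interval $[0,\tau]$, and let $\theta>0$ be small. In \eqref{eq:control} impose
\[
\rho=1/\beta,\qquad a^A=0,\qquad a^B=\theta(\dot\chi+\chi)/(y-\gamma s\theta\chi).
\]
These frequencies are feasible because $s^2<\beta$. They give $u=0$ and $v=-\theta\chi$, so the path ends on $\Sigma\cap\K$. Since $y=y_0e^{-\delta t}+O(\theta)$, an integration by parts yields
\[
e^{\delta\tau}(x-y)(\tau)=\delta\theta\int_0^\tau\chi\Big[(1-2\delta)\frac{\beta+s^2}{y_0}e^{2\delta t}-\gamma se^{\delta t}\Big]dt+O(\theta^2).
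\]
This is positive for small $\delta$ and $\theta$, because $\beta+s^2>s(\beta+1)>sy_0$.

\emph{Case 2: $x=q$.} Again $\eta>0$. Put $\lambda=q/(xy+\beta(x-y))$ and
\[
\mu_{CC}=\tfrac12(1+\lambda y),\qquad \mu_{DC}=\tfrac12\lambda(x-y),\qquad \mu_{DD}=\tfrac12(1-\lambda x).
\]
For $q\le x<\beta$ this is a distribution with $F=0$, and at $x=q$ it has $H^A>0$ by Lemma~\ref{lem:loop}. Imposing it for an arbitrarily short time leads to a state covered by the argument of Case 1.

\emph{Case 3: $x<q$.} Select the solution that enters the cooperative regime. By \eqref{eq:z} both values rise toward $\beta-s>q$, so some gap returns to zero. If $x>y$ initially, then $z^A>z^B$ throughout. Also $v>u$ throughout, because $\dot v-\dot u=z^A-z^B$ whenever $u=v$. So $u$ vanishes first, or both gaps vanish together in the symmetric case.

At that moment $\dot u=q-x\le0$. In fact $x>q$, since $x=q$ would give $\ddot u<0$ and hence $u<0$ just before. In the symmetric case we are now back on $\Sigma$, at a higher level than at $Z$.

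Otherwise the solution crosses into $DC$. In bounded time $v$ reaches zero, and then $u$ returns to zero at the rate given in Lemma~\ref{lem:basic}(a). The continuation is unique, and the levels move by $O(\delta)$ during it. So it ends at a state $Z'$ with $u=0\ge v$ and $x\ge q-O(\delta)$. The gap $v$ can become negative only if $y\le-q$ at some moment, and in that case $Z'\in\T$.

It remains to treat $Z'\in\Sigma$. We claim that $x$ is higher at $Z'$ than at $Z$. This is clear if $Z$ has $x\le q-\iota$. If not, then $Z\notin\T$ gives $\eta>0$, so the initial level $y_0$ lies in $[\varphi(q)/2,q]$. By \eqref{eq:z} the loop from $Z$ to $Z'$ takes time $O(\iota/\delta)$. Along it the levels are within $O(\iota)$ of $(q,y_0)$, and we have $u\le O(\iota)$, $v\ge0$ and $\mu_{CD}=0$. The loop starts and ends on $\Sigma$, so $\int F=\kappa\int d$. The average $\bar\mu$ thus satisfies the hypotheses of Lemma~\ref{lem:loop} up to $O(\iota)$, and the average of $H^A$ is $\Phi(\bar\mu)+O(\iota)$. By compactness this is positive for small $\iota$, which proves the claim.

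In every subcase $R(Z)$ is at most the resistance at the end point. An end point on $\Sigma$ with higher $x$ would contradict the choice of $Z$. So the end point lies in $\T$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:collude}.}
By \eqref{eq:H}, $h(q)>0$. The function $(w^2-s^2)/w^3$ first increases and then decreases to zero. So there is $x_h>q$ such that $h>0$ on $[q,x_h)$ and $h<0$ beyond $x_h$. Note also that the cooperative field has $x'>0$ and $\eta'>0$ at regular levels with $x\le q$, because $y\le x<\beta-s$ and $\varphi'(x)<1$.

\emph{Step 1: leaving the corner is expensive.} Consider a slow limit near $(q,\varphi(q))$. By (S2)--(S4), $\eta'\ge c$ on $\{\eta<0\}$. So $\eta$ becomes nonnegative and remains so.

On $\{\eta=0,\ x<q\}$, (S3) gives $\eta'>0$, so this set of times is null. On $\{\eta>0,\ x<q\}$ we have $x'\ge c$. So the path next enters $\{x\ge q,\ \eta\ge0\}$ and remains there.

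In that region $\Psi'=2s^2$ away from the corner, by (S1) and (S4). By Lemma~\ref{lem:basic}(d) and $\Psi_y<0$, the corner is a strict local maximum of $\Psi$ on the region. Hence a slow limit that starts within a small distance $\iota_1$ of the corner stays within $O(\iota_1)$ of it, reaches it by time $O(\iota_1)$, and never leaves it.

Let $G$ be the set of states whose values are within $\iota_1$ of the corner or of its mirror image. Let $G'$ be defined likewise with a larger radius of order $\iota_1$. Fix any $C$. By (E$'$), for small $\delta$ and then small $\alpha$, the algorithms started in $G$ stay in $G'$ for one unit of slow time and end it in $G$, except with probability $e^{-(C+1)/\alpha}$. Iterating, they stay in $G'$ for $\lceil e^{C/\alpha}\rceil$ periods with probability tending to one.

\emph{Step 2: reaching the corner has bounded cost.} We show that $R\le C_0$ on $\B$, with $C_0$ independent of small $\delta$. Fix $\iota$ much smaller than $\iota_1$.

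Imposing the action frequencies of a regime in \eqref{eq:control} moves the gaps exponentially fast toward that regime's rest point, while the levels move by $O(\delta)$ per unit of time. So we can start the cooperative regime at bounded cost if $x\le q-\iota$. We can start the sliding regime at bounded cost if $x>0$ and $\eta\le-\iota$.

(i) \emph{From $\B$ to $\T$.} Every solution enters $\K$ with the margin $m/2$ to spare. If the higher level is below $q/2$, start the cooperative regime and wait until it equals $q/2$. Then impose $\rho=1/\beta$ and $a^A=a^B=0$, so that $\dot d=-d$, until the gaps are small. Since $x$ is bounded away from zero, small changes in $\rho$ and $a^A$ control both gaps and bring them to zero in unit time. So $\Sigma\cap\K$ is reached at bounded cost. By Lemma~\ref{lem:reach}, it remains to bound $R$ on $\T$.

(ii) \emph{From $\T$ to the line $x=q$.} Take a slow limit of typical solutions in $\K$ that starts with $x>q$ and $\eta\le0$. We claim that it reaches $\{x=q,\ \eta\le0\}$ in bounded time. Until it does, $x\ge q$ by (S3), and $x>q$ almost always by (S4). So $\Psi'=2s^2$ on $\{\eta\ge0\}$, which keeps $x>y$, and the sliding field applies on $\{\eta<0\}$.

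An excursion into $\{\eta<0\}$ has bounded length, since $x'\le-(1-s^2)$. By the equation for $\eta$, an excursion can begin at $\eta=0$ only where $x\ge x_h$, and it can end only at some $x_1<x_h$. After it ends, $\psi(x)\ge\Psi>\psi(x_1)$ as long as $\eta\ge0$. By Lemma~\ref{lem:basic}(d) this keeps $x<x_1$, so there is no second excursion. The intervals before and after the excursion have bounded length, because $\Psi$ is bounded on them. This proves the claim.

It follows that, for small $\delta$, every typical solution from $\T$ reaches $\{|x-q|<2\iota,\ \eta<\iota\}$.

(iii) \emph{Along the line to the corner.} If $\eta\ge-2\iota$, the state is already in $G$. Otherwise start the sliding regime, and follow it until $\eta=-\iota$ or $x=q-4\iota$. If still $\eta<-2\iota$, start the cooperative regime, follow it until $x=q-2\iota$, and repeat.

Since $h>0$ near $q$, \eqref{eq:slide} shows that each full sliding spell raises $\eta$ by at least $c\iota$. Up to $O(\delta)$, each cooperative spell changes $\eta$ by an amount between $0$ and $O(\iota)$. After $O(1/\iota)$ spells the values are within $O(\iota)$ of the corner, so the state is in $G$.

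\emph{Step 3: conclusion.} Take $C=C_0+1$ in Step 1. By Lemma~\ref{lem:resist}(c), the algorithms settle in $G'$ for small $\delta$. By (E) and the properties of $\K$, the gaps in a late period are at most $K_0+1$ with probability tending to one. Then both entries of $\delta Q^i$ are within $O(\delta)$ of $z^i$. Since $\iota_1$ was arbitrary, the theorem follows. \qed

\paragraph{Proof of Corollary~\ref{cor:freq}.}
By Theorem~\ref{thm:collude}, one unit of slow time before the window the state is in $G$ with probability tending to one. If the corollary failed, we could therefore extract a slow limit that sits at the corner throughout the window, along which the action frequencies converge to some $\nu$ with $\nu_{CC}\notin I$.

Over the window each $\delta Q^i_\xi$ changes by $o(1)$. Summing the updates, the average of
\[
\mathbf 1\{\xi^i=\xi\}\,\big(r^i-z^i+\max\{Q^i_C,Q^i_D\}-Q^i_\xi\big)
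\]
tends to zero. The difference $\max\{Q^i_C,Q^i_D\}-Q^i_\xi$ is nonnegative. By \eqref{eq:signs}, it averages to zero for Alice's action $D$ and for Bob's action $C$. In the original units this gives
\[
\nu_{DC}=\pi_1(\nu_{DC}+\nu_{DD}),\qquad \nu_{CC}=\pi_2(\nu_{CC}+\nu_{DC}),\qquad \nu_{CD}\le\tfrac{Y-2}{g}(\nu_{CD}+\nu_{DD}).
\]
Since $(Y-2)/g<\pi_2$, Alice's frequency of defection $\nu_{DC}+\nu_{DD}$ is at least $1-\pi_2$. It is also at most $1-\nu_{CC}$, and it equals $\nu_{CC}(1-\pi_2)/(\pi_1\pi_2)$. So $\nu_{CC}\in I$, which is a contradiction. \qed

\paragraph{Proof of Theorem~\ref{thm:window}.}
As $\eps\uparrow\epsg$, we have $q\downarrow0$ and $s^2\to(2-g)/g<1/7$. Fix $\theta<1$ such that $4s^2<(1-3s^2)\theta$ in this limit. Take $q$ small, in particular with $(\sqrt\beta-1)^2<1-s$. Then take $\iota\le(1-\theta)q$ and $\delta$ as in Lemma~\ref{lem:reach}. Let $G$ be a small neighborhood of $q^{eq}_D$. By Step 4 of Appendix~\ref{app:defect}, it suffices to prove that $R=0$ on $\K$. Put $z=\max\{z^A,z^B\}$.

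\emph{Step 1: every solution in $\K$ meets $\Sigma$ or converges to $q_D^{eq}$.} Suppose a solution avoids $\Sigma$. It cannot stay in $\{u,v\ge0\}$ forever. Indeed, there \eqref{eq:Lambda} gives $\dot\Lambda^B\ge1-s^2$, because $v=0<u$ requires $y\le q$. Since $F_{CD}$ and $F_{DC}$ have negative entries, the solution then enters $\mathcal N=\{u,v\le0\}\setminus\Sigma$, which it can leave only through $\Sigma$.

In $\mathcal N$ we have $\dot z\le-c\delta$ whenever $z\ge-q$. If the player with the higher value slides, this follows from \eqref{eq:slide}. Otherwise it follows from \eqref{eq:z}, since $\varphi(y)-y\le(\sqrt\beta-1)^2<1-s$. Once $z<-q$, neither player can slide. Both gaps then stay negative, and the solution converges to $q^{eq}_D$.

\emph{Step 2: $R=0$ on $\Sigma\cap\K\cap\{z<0\}$.} Fix $b<0$. Among the maximizers of $R$ on $\Sigma\cap\K\cap\{z\le b\}$, choose $Z$ with the least $z$, and label the players so that $x=z$. If $x\le-q$, select the solution with $\mu_{DD}=1$. It converges to $q^{eq}_D$, so $R(Z)=0$.

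If $-q<x<0$, then $\eta\le x-\varphi(x)=x(x+q)/w<0$. Select the sliding regime. By Step 1, every continuation either converges to $q^{eq}_D$ or returns to $\Sigma$ with $z$ lower by at least a fixed amount. By Lemma~\ref{lem:resist}(a) and the choice of $Z$, this is possible only if $R(Z)=0$.

\emph{Step 3: $R=0$ on $\T$.} Since $3s^2<1$, the function $h$ is decreasing on $x\ge0$. For $0\le x\le q$,
\[
h(x)=2s^2q-(1-3s^2)x+O(q^2).
\]
In particular $h<0$ on $[\theta q,\infty)$. From a state of $\T$, select or continue the sliding regime. By \eqref{eq:slide}, $\omega<0$ at all positive times until $x=\theta q$.

The level $x$ then falls to zero in slow time $O(q)$, at speed $1-s^2+O(q)$. Integrating \eqref{eq:slide} gives, for $0\le x<\theta q$,
\[
\omega\le\frac{\theta q-x}{1-s^2}\Big[2s^2q-(1-3s^2)\frac{\theta q+x}{2}+O(q^2)\Big]<0 ,
\]
by the choice of $\theta$. Hence $v$ stays negative until $x=0$, and at that moment $z=0$. By Step 1, the solution then converges to $q_D^{eq}$ or meets $\Sigma$ with $z<0$. By Step 2, $R=0$ on $\T$.

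Lemma~\ref{lem:reach} now gives $R=0$ on $\Sigma\cap\K$, and Step 1 extends this to all of $\K$. \qed

\end{document}
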